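\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}_1}
\begin{document}

\begin{center}
{\Large \bf General singular fibers of a holomorphic Lagrangian
fibration by reduction to a surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We give a short proof of the Hwang--Oguiso classification of general
singular fibers of a holomorphic Lagrangian fibration, and of its
application to the characteristic foliation. Symplectic reduction of a
suitable covering space produces a smooth surface with trivial canonical
bundle, on which the characteristic $1$-cycle is the divisor of a function.
When the cycle is finite, Kodaira's theorem applies to it directly. The
fibers need not be assumed to lie in Fujiki's class $\mathcal C$.
\end{abstract}

\bigskip
Key words: Lagrangian fibration, characteristic cycle, symplectic reduction

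\medskip
2020MSC: 14D06, 14J42, 32M05, 53D20.

\section{Introduction}

All spaces in this paper are complex analytic. Let $(M,\omega)$ be a
holomorphic symplectic manifold of dimension $2n$, possibly non-compact. Let
$f:M\to B$ be a {\it Lagrangian fibration}: a proper surjection with connected
fibers onto an $n$-dimensional manifold, such that every reduced fiber has
pure dimension $n$ and $\omega$ vanishes on its smooth part. The critical
values of $f$ form a hypersurface $\Delta$ (Proposition 2.1). Fix an
irreducible component $D$ of $\Delta$ and put $Y=f^{-1}(D)_{\rm red}$. The
kernel of $\omega$ on $Y_{\rm reg}$ is a line field, the {\it characteristic
foliation}. Hwang and Oguiso [HO1] discovered that, over a general point of
$D$, its leaves close up to curves which fit together like the singular fibers
of elliptic surfaces. Their proof involves no such surface, and one may ask:

\medskip
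{\bf Question 1.1} {\it Are these configurations fibers of a surface
naturally attached to $f$?}

\medskip
They are. Moreover, the surface can be constructed before anything is known
about the leaves, and the three theorems of [HO1] then follow quickly. We
state them with their original numbers. In [HO1] all fibers are assumed to be
of class $\mathcal C$, that is, bimeromorphic to compact K\"ahler manifolds.
We do not assume this. A {\it general} point $b\in D$ is one outside the
proper analytic subset of Lemma 2.2. We write $M_b=f^{-1}(b)$ and
$Y_b=(M_b)_{\rm red}$.

\medskip
{\bf Theorem 1.2} {\it The characteristic foliation of $Y$ has algebraic
leaves: over a general point of $D$, the closure of every leaf is a rational
curve or a smooth elliptic curve.}

\medskip
This is also the sense in which [HO1] establishes algebraicity, since there
too Theorem 1.2 is deduced from the following description of a general
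singular fiber. Neither proof addresses the leaves in special fibers.

\medskip
{\bf Theorem 1.3} {\it Let $b\in D$ be general and let $\hat X$ be the
normalization of an irreducible component of $Y_b$. Then $\hat X$ is a compact
K\"ahler manifold, $\dim{\rm Alb}(\hat X)=n-1$, and the Albanese map is a
holomorphic fiber bundle whose fiber is $\PP$ or an elliptic curve. If the
fiber is elliptic, then $M_b$ is irreducible and non-reduced, and $Y_b$ is
smooth.}

\medskip
The images in $Y_b$ of the Albanese fibers are the {\it characteristic
curves}. Declare two of them equivalent if they can be joined by a finite
connected chain of characteristic curves. A {\it characteristic $1$-cycle} is
the sum of the curves in one equivalence class, each counted with the
multiplicity of the component of the divisor $f^{-1}(D)$ containing it.

\medskip
{\bf Theorem 1.4} {\it For general $b\in D$, the Hamiltonian action of
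$\C^{n-1}$ on $Y_b$ (Section 2) permutes the characteristic $1$-cycles
transitively, so that they are all isomorphic. After division by the greatest
common divisor of its coefficients, such a cycle is either

(1) isomorphic to a fiber of a relatively minimal elliptic fibration, hence of
one of Kodaira's types $I_m$, $I_m^*$ $(m\ge0)$, $II$, $III$, $IV$, $II^*$,
$III^*$, $IV^*$; or

(2) of type $A_\infty$: a reduced chain of $\PP$'s indexed by $\mathbf Z$, in
which consecutive curves meet transversally in one point and the other pairs
are disjoint.}

\medskip
The list in [HO1] has a third type, $D_\infty$, later excluded in [HO2,
Theorem 2.4]. Our answer to Question 1.1 is the following.

\medskip
{\bf Theorem 1.5} {\it For general $b\in D$ there are a holomorphic symplectic
surface $(S,\Omega)$, a holomorphic function $t$ on $S$ with connected zero
set $\Theta$, and a subgroup $\Gamma\subset\C^{n-1}$ acting on $(S,\Omega,t)$,
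such that
$$Y_b\cong(\Theta\times\C^{n-1})/\Gamma ,$$
where $\Gamma$ acts on the second factor by translations. The characteristic
$1$-cycles are the copies of ${\rm div}(t)$ given by the slices
$\Theta\times\{a\}$.}

\medskip
For projective $f$, general singular fibers were first studied by Matsushita
[M1], [M2], through degenerations of abelian varieties. Kim [Ki] has recently
classified the fibers of a wider class of projective abelian fibrations, using
N\'eron models. In particular, he describes the non-multiple unstable fibers
as finite quotients of the product of a Kodaira curve and an abelian variety.
These papers and [HO2] contain finer information, such as the possible
multiplicities, which we do not pursue. Both [HO1] and [Ki] adapt Kodaira's
intersection computation to higher dimension. In [HO1] this requires a prior
case analysis of the singular germs of $Y_b$, using dualizing sheaves, while
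Theorem 1.3 uses Hodge theory and deformations of Lagrangian tori. A germwise
comparison with an elliptic surface appears in [HO2, Section 4], as a
consequence of the classification.

Here the surface comes first, and none of these steps is needed. Theorem 1.3
follows from the uniformization of one Riemann surface. A finite
characteristic cycle is an actual fiber of an elliptic surface, so its
singularities and coefficients can be read from Kodaira's table.

We take several ingredients from [HO1] and prove again what we need about
them. They are the $\C^{n-1}$-action and its dual $1$-forms (Propositions 2.2
and 2.3 there), the local product structure (Proposition 4.4), the use of
periods for the purity of $\Delta$ (Proposition 3.1), and a product of twisted
vector fields (proof of Proposition 3.5), which becomes our tensor $\sigma$.
The reduction is that of Marsden and Weinstein [MW]. Splitting off the orbits
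on a covering space has precedents for compact torus actions [CR] and for
non-degenerate singularities of real integrable systems [Zu]. To our
knowledge, the construction of $S$ and the removal of the class $\mathcal C$
hypothesis are new.

\medskip
Section 2 constructs $S$. Section 3 proves Theorems 1.2 and 1.3, and Section 4
proves Theorems 1.4 and 1.5.

\section{Symplectic reduction along a general singular fiber}

The Hamiltonian vector field $\xi_h$ of a function $h$ is defined by
$\omega(\xi_h,\cdot)=dh$. We regard functions on $B$ as functions on $M$.
Since the fibers are Lagrangian and $f$ is proper, the Hamiltonian fields of
$n$ local coordinates on $B$ commute and generate an action of $\C^n$
preserving $f$ and $\omega$. The dimension of the orbit of $x$ is the rank of
$df_x$. By Liouville's theorem, each smooth fiber is the quotient of $\C^n$ by
a lattice, and locally on $B\setminus\Delta$ these lattices have a
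holomorphically varying basis.

\medskip
{\bf Proposition 2.1} {\it The analytic set $\Delta$ is empty or of pure
codimension one.}

\medskip
{\it Proof}. Otherwise we may take for $B$ a ball in which $\Delta$ is
non-empty and of codimension $\ge2$. Then $B\setminus\Delta$ is simply
connected, so the lattices have a global holomorphic basis, which extends to
$B$ by Hartogs' theorem. Let $b\in\Delta$ and $x,y\in M_b$. Being
equidimensional, $f$ is open, so there are sequences $x_m\to x$ and $y_m\to y$
with $f(x_m)=f(y_m)\notin\Delta$. Write $y_m=a_m\cdot x_m$ with $a_m$ in the
parallelepiped spanned by the basis. The $a_m$ are bounded, so $y=a\cdot x$
for some $a$. Thus $M_b$ is a single orbit. It has dimension $n$, so $df$ has
rank $n$ along $M_b$, a contradiction. $\Box$

\medskip
Near a smooth point of $\Delta$ on $D$, choose coordinates
$(z,t)=(z_1,\ldots,z_{n-1},t)$ with $D=\{t=0\}$. The fields $v_i=\xi_{z_i}$
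generate an action of $V=\C^{n-1}$, written $a\cdot x$. Let $\nu:\hat Y\to Y$
be the normalization, and put $\Sigma={\rm Sing}\,Y$ and
$\hat\Sigma=\nu^{-1}(\Sigma)$, with their reduced structures. The group $V$
acts on all these spaces.

\medskip
{\bf Lemma 2.2} {\it Over the complement of a proper analytic subset of $D$
containing $D\cap{\rm Sing}\,\Delta$, the spaces $\hat Y$, $\Sigma$,
$\hat\Sigma$ are manifolds and their maps to $D$ are submersions.}

\medskip
{\it Proof}. The points of $D$ over which this fails form an analytic set,
because $f$ is proper. So it suffices to find one good point. By Sard's
theorem for $z:M\to\C^{n-1}$ and properness, there is a non-empty open subset
of $D$ over which the $dz_i$ are pointwise independent on $M$. There all
$V$-orbits have dimension $n-1$. The singular loci of the three spaces are
$V$-invariant and of dimension $\le 2n-3$, so their images have dimension
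$\le n-2$. Remove these images and apply Sard's theorem to the three maps.
$\Box$

\medskip
Fix a general point $b$, take it as the origin, and write $F=Y_b$. Since
$z\circ\nu$ is a submersion, so is $z$ near $F$. Hence, after shrinking $B$,
the $v_i$ are pointwise independent and
$$Z=\{z=0\}\subset M$$
is a $V$-invariant manifold of dimension $n+1$, proper over the $t$-disc.
Straightening the commuting fields $v_i$ near a point $p\in F$ gives an
isomorphism of germs
\begin{equation}\label{local}
(F,p)\cong R\times(V,0),
\end{equation}
where $R$ is a plane curve germ and $V$ acts on the second factor.

The fibers of $\Sigma$ and $\hat\Sigma$ over $b$ are compact manifolds of
dimension $\le n-1$, hence finite unions of orbits. Also, $Z$ is transversal
to $Y\setminus\Sigma$. Therefore the fiber $\hat F$ of $\hat Y$ over $b$,
which is a compact manifold, is the normalization of $F$. For the same reason,
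the multiplicities of $M_b={\rm div}(t|_Z)$ are those of $f^{-1}(D)$.

Choose local vector fields $u_i$ on $\hat Y$ with $dz_j(u_i)=\delta_{ij}$, and
put
\begin{equation}\label{phi}
\varphi_i=(\nu^*\omega)(\,\cdot\,,u_i)|_{\hat F},\qquad
\varphi=(\varphi_1,\ldots,\varphi_{n-1}).
\end{equation}
As $\nu^*\omega$ vanishes on $\hat F$, this does not depend on the $u_i$, and
$\varphi$ is a global $V$-valued $1$-form on $\hat F$. Call a continuous map
$w$ from an open subset of $F$ to $V$ an {\it angle} if $w\circ\nu$ is
holomorphic with differential $\varphi$.

\medskip
{\bf Lemma 2.3} {\it At each $p\in F$ there is a germ of an angle, unique up
to an additive constant. It satisfies $w(a\cdot x)=w(x)+a$ for small $a$.}

\medskip
{\it Proof}. We have $\varphi_i(v_j)=dz_j(u_i)=\delta_{ij}$. The flow of $u_i$
permutes the fibers of $\hat Y\to D$, and $\nu^*\omega$ vanishes on each of
them. Hence $d\varphi_i=-(L_{u_i}\nu^*\omega)|_{\hat F}=0$. In terms of
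(\ref{local}), the form $\varphi-da$ is thus closed and kills the $v_j$. So it
is the pull-back of a $1$-form on the normalization of $R$. On each branch,
take the primitive of this form which vanishes over the origin. The branches
of $R$ are homeomorphic to their normalizations and meet only at the origin,
so we obtain a continuous map $g:R\to V$. The germs of angles at $p$ are
exactly the maps $g(r)+a+{\rm const}$. $\Box$

\medskip
The germs of angles therefore form a covering space of $F$, and the addition
of constants is simply transitive on its fibers. Let $\tilde F$ be a connected
component. It is a Galois covering of $F$ whose group $\Gamma$ is a subgroup
of $V$, not necessarily discrete. We write $\gamma(x)$ for the deck action.
Evaluation of germs gives a continuous map $w:\tilde F\to V$ with
$w(\gamma(x))=w(x)+\gamma$. The next proposition is the key step.

\medskip
{\bf Proposition 2.4} {\it After shrinking the $t$-disc, $\tilde F\to F$
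extends to a Galois covering $\tilde Z\to Z$ with group $\Gamma$, on which $V$
acts freely and properly.}

\medskip
{\it Proof}. A compact analytic subset of a complex manifold is a retract of a
neighborhood, by the triangulation theorem [Lo]. So we may assume that there
is a continuous retraction $Z\to F$. Put $\tilde Z=Z\times_F\tilde F$, and
extend $w$ to $\tilde Z$ by the second projection. Since $V$ is simply
connected, its action lifts to $\tilde Z$ and commutes with $\Gamma$. The
function
$$e(a,x)=w(a\cdot x)-w(x)-a$$
is $\Gamma$-invariant, so it is a continuous function on $V\times Z$. It
vanishes on $V\times F$ by Lemma 2.3. As $Z$ is proper over the disc, a
further shrinking gives $|e(a,x)|\le 1/2$ for all $x\in Z$ and $|a|\le1$.

Now $e(a+a',x)=e(a,a'\cdot x)+e(a',x)$. Dividing an arbitrary $a$ into at most
$|a|+1$ steps of length $\le1$, we get $|e(a,x)|\le(|a|+1)/2$, and so
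$$|a|\le 2\,|w(a\cdot x)-w(x)|+1\qquad(a\in V,\ x\in\tilde Z).$$
Thus the action is proper. The stabilizers are bounded subgroups of $V$, hence
trivial. $\Box$

\medskip
The quotient of a complex manifold by a free and proper holomorphic action is
a complex manifold, and the quotient map is a principal bundle. We obtain a
smooth surface
$$q:\tilde Z\longrightarrow S=\tilde Z/V .$$
The form $\omega|_Z$ is $V$-invariant and its kernel is spanned by the $v_i$.
So it descends to a nowhere vanishing $2$-form $\Omega$ on $S$. The function
$t$ also descends, and $\Gamma$ acts on $S$ preserving $\Omega$ and $t$. Write
$${\rm div}(t)=\sum_s r_s\Theta_s,\qquad
\Theta=\bigcup_s\Theta_s=\tilde F/V .$$
The curve $\Theta$ is connected, and $r_s$ is the multiplicity of the
corresponding component of $M_b$. Being $V$-equivariant, $w$ trivializes the
principal bundle $\tilde F\to\Theta$. Hence $(q,w)$ induces a homeomorphism
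\begin{equation}\label{split}
F\longrightarrow(\Theta\times V)/\Gamma,\qquad
\gamma(c,a)=(\gamma(c),a+\gamma).
\end{equation}
It is biholomorphic on the normalizations, where $w$ is holomorphic.

\section{Compactness of the characteristic leaves}

Fix a component $\Theta_s$. Let $C$ be its normalization, $k=r_s$ its
multiplicity, and $G\subset\Gamma$ its stabilizer. By (\ref{split}), the
corresponding component of $\hat F$ is the compact manifold
$$\hat X=(C\times V)/G,$$
and every component arises in this way. Our task is to show that $C$ is
compact.

\medskip
{\bf Lemma 3.1} {\it There is a $G$-invariant holomorphic section $\sigma$ of
$T(C)^{\otimes k}$ whose zeros are exactly the points over
${\rm Sing}\,\Theta$.}

\medskip
{\it Proof}. Locally on $S$ write $t=gh^k$, where $h$ is a reduced equation of
$\Theta_s$. The flow of the Hamiltonian field $\xi_h$ of $(S,\Omega)$
preserves $\Theta_s$, so it lifts to $C$, and so does $\xi_h$. Put
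$$\sigma=g\,\xi_h^{\otimes k}.$$
Multiplying $h$ by a unit $\epsilon$ multiplies $\xi_h|_{\Theta_s}$ by
$\epsilon$ and $g$ by $\epsilon^{-k}$. So $\sigma$ depends only on $t$ and
$\Omega$. It is therefore global and $G$-invariant. At a smooth point of
$\Theta$, neither $g$ nor $dh$ vanishes. At a singular point, either $g=0$ or
$dh=0$. In the latter case the flow fixes the point, and hence each of its
finitely many preimages in $C$, so the lifted field vanishes there. $\Box$

\medskip
Let $U$ be the universal covering of $C$, and let $\Pi$ be the deck group of
$U\times V\to\hat X$. Its elements are the maps
$(\zeta,a)\mapsto(\tau(\zeta),a+\gamma)$, where $\gamma\in G$ and
$\tau\in{\rm Aut}(U)$ lifts the action of $\gamma$ on $C$. Those with
$\gamma=0$ form the group $\pi_1(C)$.

\medskip
{\bf Proposition 3.2} {\it Either $C=\PP$, or $U=\C$ and
$\sigma=\partial_\zeta^{\otimes k}$ in a suitable affine coordinate $\zeta$.}

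\medskip
{\it Proof}. If $C\ne\PP$, then $U$ is the unit disc or $\C$. Write
$\sigma=\psi(\zeta)\,\partial_\zeta^{\otimes k}$ on $U$. Since $\hat X$ is
compact, $\sigma$ is bounded in every $\Pi$-invariant metric on $U$. For the
disc, the Poincar\'e metric gives $|\psi|\le{\rm const}\cdot(1-|\zeta|^2)^k$.
Then $\psi=0$ by the maximum principle, which is false. So $U=\C$. If $\Pi$
acts on $\C$ by Euclidean isometries, then $\psi$ is bounded, hence constant,
and we are done.

Otherwise, after moving the origin, some $\tau$ is $\zeta\mapsto\lambda\zeta$
with $|\lambda|\ne1$. Then $\psi(\lambda\zeta)=\lambda^k\psi(\zeta)$, so
$\psi$ is a constant multiple of $\zeta^k$, and all of $\Pi$ fixes its unique
zero. Thus $\Pi$ acts freely and properly discontinuously on $\{0\}\times V$.
It follows that $\pi_1(C)$ is trivial and $G$ is discrete in $V$. But then
$\hat X\to V/G$ has the non-compact fiber $\C$, a contradiction. $\Box$

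\medskip
In the second case $\Pi$ acts by
$(\zeta,a)\mapsto(\chi\zeta+c,a+\gamma)$, where $\chi$ is a character of $\Pi$
with $\chi^k=1$. Its kernel $\Lambda$ has finite index and consists of
translations, so $\Lambda$ is a lattice in $\C\times V$.

\medskip
{\bf Proposition 3.3} {\it In the second case $F$ is smooth, $M_b=kF$ with
$k>1$, the character $\chi$ is non-trivial, and $C$ is an elliptic curve.}

\medskip
{\it Proof}. Since $\sigma$ has no zeros and $\Theta$ is connected, $\Theta=C$
is smooth. Hence $F$ is smooth and $M_b=kF$. As $b$ is a critical value,
$k>1$.

Suppose that $\chi$ is trivial, so that $\partial_\zeta$ is a
$\Gamma$-invariant vector field on $\Theta$. Near any point of $\Theta$ the
function $t$ has $k$ holomorphic $k$-th roots $h$, each with
$\xi_h^{\otimes k}=\sigma$ on $\Theta$. Exactly one of them satisfies
$\xi_h=\partial_\zeta$ on $\Theta$. This choice is $\Gamma$-invariant, so it
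defines a single-valued $k$-th root of $t$ on a neighborhood of $F$ in $Z$.
This root is constant on the compact connected fibers. It therefore descends
to a continuous $k$-th root of $t$ on a disc about $0$, which is impossible.

Now take an element of $\Pi$ with $\chi\ne1$. Its commutator with
$(c,\gamma)\in\Lambda$ is the translation by $((\chi-1)c,0)$. These
translations lie in $\pi_1(C)$, and they span $\C$ over $\mathbf R$ because
$\Lambda$ spans $\C\times V$. So $C=\C/\pi_1(C)$ is an elliptic curve. $\Box$

\medskip
{\it Proof of Theorem 1.3}. In both cases $C$ is compact. Since $G$ acts
properly discontinuously and cocompactly on $C\times V$, it is a lattice in
$V$. So
$$\alpha:\hat X=(C\times V)/G\longrightarrow V/G$$
is a fiber bundle with fiber $C$ over a torus of dimension $n-1$.

Every holomorphic $1$-form on $\hat X$ vanishes on the fibers of $\alpha$.
This is clear for $C=\PP$. In the elliptic case the form has constant
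coefficients on the torus $(\C\times V)/\Lambda$, and the coefficient of
$d\zeta$ is zero because $\chi\neq1$. Hence every holomorphic map from
$\hat X$ to a torus factors through $\alpha$, so $\alpha$ is the Albanese map.

Finally, a $\PP$-bundle over a compact K\"ahler manifold is K\"ahler, and in
the elliptic case the Euclidean metric of $\C\times V$ descends to $\hat X$.
The last assertion of the theorem is in Proposition 3.3. $\Box$

\medskip
{\it Proof of Theorem 1.2}. At a point of $F\setminus\Sigma$, the kernel of
$\omega|_Y$ is $\omega$-orthogonal to the $v_i$, so it is tangent to $F$. It
is also $\omega$-orthogonal to the $u_i$, so it is the line
$\ker\varphi=\ker d\alpha$. The set $\hat F\cap\hat\Sigma$ is a finite union
of compact orbits, which are transversal to the fibers of $\alpha$. Thus the
leaves in $F$ are the characteristic curves with finitely many points removed.
Now apply Theorem 1.3. $\Box$

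\section{Classification of the characteristic $1$-cycles}

By Section 3, every $\Theta_s$ is compact, and the characteristic curves are
the images of the curves $\Theta_s\times\{a\}$ under (\ref{split}). Since
$\Gamma$ acts freely on $V$, each slice $\Theta\times\{a\}$ maps injectively
to $F$, and the images of two slices are equal or disjoint. As $\Theta$ is
connected, the characteristic $1$-cycles are exactly the images of the cycles
${\rm div}(t)\times\{a\}$. In particular, $V$ permutes them transitively. It
remains to classify ${\rm div}(t)$ and to show that (\ref{split}) is
biholomorphic.

\medskip
{\bf Proposition 4.1} {\it The divisor ${\rm div}(t)$ on $S$ is a multiple of
a fiber of a relatively minimal elliptic fibration, or a multiple of a cycle
of type $A_\infty$.}

\medskip
{\it Proof}. Suppose first that $\Theta$ has finitely many components. Choose
a relatively compact open neighborhood $W$ of $\Theta$, and $\delta>0$ with
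$|t|>\delta$ on $\partial W$. Then $t$ maps $W\cap\{|t|<\delta\}$ properly to
a disc. On the connected component containing $\Theta$, the Stein
factorization of $t$ is a fibration over a smooth curve, and ${\rm div}(t)$ is
a multiple of one of its fibers. Since $K_S$ is trivial, adjunction shows that
the smooth fibers are elliptic and that there is no $(-1)$-curve.

Suppose next that $\Theta$ has infinitely many components. From
$\Theta_s\cdot{\rm div}(t)=0$ we get Zariski's identity
$$\Big(\sum_s x_sr_s\Theta_s\Big)^2=
-\frac12\sum_{s\ne s'}r_sr_{s'}\,(\Theta_s\cdot\Theta_{s'})\,(x_s-x_{s'})^2$$
for real numbers $x_s$, almost all zero. Since $\Theta$ is connected, the
right side is negative unless all $x_s$ are equal, that is, zero. So the
intersection form is negative definite, and by adjunction each $\Theta_s$ is a
smooth rational $(-2)$-curve. A finite connected negative definite
configuration of such curves has normal crossings, and its dual graph is a
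Dynkin diagram of type $A$, $D$ or $E$ [BHPV, III.2]. Consequently the dual
graph of $\Theta$ is an infinite, locally finite tree with at most one branch
vertex and at most three vertices of valency one.

The group $\Gamma$ has finitely many orbits of vertices, because $F$ has
finitely many components. Hence the distance to any non-empty invariant set of
vertices is bounded, and such a set must be infinite. The vertices of valency
$\neq2$ form a finite invariant set, so there are none. The graph is thus a
chain indexed by $\mathbf Z$, and $r_{s-1}+r_{s+1}=2r_s$. A positive
arithmetic progression indexed by $\mathbf Z$ is constant. $\Box$

\medskip
Kodaira's theorem ([Kd, Theorem 6.2], [BHPV, V.7]) says that a fiber of a
relatively minimal elliptic fibration is a multiple of a curve of one of the
types in Theorem 1.4 (1). In particular, every singular germ of $\Theta$ is a
node, an ordinary cusp, two smooth branches with contact of order two, or
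three pairwise transversal smooth branches. Each of these germs has the
following property, as does a smooth germ.

\medskip
$(*)$ {\it A holomorphic function on the normalization which vanishes to order
$\ge2$ at every point over the origin is holomorphic on the germ itself.}

\medskip
For the cusp, the local ring is $\C\{\zeta^2,\zeta^3\}$, and $(*)$ is clear.
In the other cases the branches are smooth and can be treated one at a time.
The product of the equations of the other branches vanishes on them, and has
order $\le2$ on the given branch. Its multiples give all the required
functions supported on that branch.

\medskip
{\bf Proposition 4.2} {\it Every angle is holomorphic on $F$. Hence
{\rm(\ref{split})} is biholomorphic.}

\medskip
{\it Proof}. Let $w$ be an angle near $p\in F$. We may assume $p\in\Sigma$,
since $\nu$ is an isomorphism elsewhere. By Lemma 2.2 there are vectors
$u_i\in T_p(\Sigma)$ with $dz_j(u_i)=\delta_{ij}$. Choose a holomorphic germ
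$\ell:(M,p)\to V$ with
$$\ell(p)=w(p),\qquad (d\ell_i)_p=\omega(\,\cdot\,,u_i).$$
The map $\hat\Sigma\to\Sigma$ is \'etale near $\nu^{-1}(p)$. Indeed, it is
$V$-equivariant and commutes with the submersions to $D$, whose fibers have
tangent spaces with basis $v_1,\ldots,v_{n-1}$. So at every
$\hat p\in\nu^{-1}(p)$ we may use lifts of these same $u_i$ in (\ref{phi}).
This gives $\varphi=\nu^*d\ell$ on $T_{\hat p}(\hat F)$. Thus
$(w-\ell)\circ\nu$ vanishes to order $\ge2$ at every $\hat p$.

The germ $R$ in (\ref{local}) is isomorphic to a germ of $\Theta$. By $(*)$,
$w-\ell$ is holomorphic on $R\times\{0\}$, and hence so is $w$. Since
$w(r,a)=w(r,0)+a$, the angle $w$ is holomorphic near $p$. Therefore $(q,w)$ is
a holomorphic trivialization of the principal bundle $\tilde F\to\Theta$.
$\Box$

\medskip
Together with the first paragraph of this section, Proposition 4.2 proves
Theorem 1.5. Theorem 1.4 then follows from Proposition 4.1.

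\bigskip
{\bf References}

\medskip

[BHPV] Barth, W., Hulek, K., Peters, C. and Van de Ven, A.: Compact complex
surfaces. Second edition, Springer-Verlag, Berlin, 2004.

[CR] Conner, P. E. and Raymond, F.: Injective operations of the toral groups.
Topology {\bf 10} (1971) 283--296.

[HO1] Hwang, J.-M. and Oguiso, K.: Characteristic foliation on the
discriminant hypersurface of a holomorphic Lagrangian fibration. Amer. J.
Math. {\bf 131} (2009) 981--1007. Numbering as in arXiv:0710.2376.

[HO2] Hwang, J.-M. and Oguiso, K.: Multiple fibers of holomorphic Lagrangian
fibrations. Commun. Contemp. Math. {\bf 13} (2011) 309--329.

[Kd] Kodaira, K.: On compact analytic surfaces. II. Ann. of Math. {\bf 77}
(1963) 563--626.

[Ki] Kim, Y.-J.: Kodaira-type classification of singular fibers of some
minimal abelian fibrations. Preprint, 2026, arXiv:2603.02347.

[Lo] {\L}ojasiewicz, S.: Triangulation of semi-analytic sets. Ann. Scuola
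Norm. Sup. Pisa {\bf 18} (1964) 449--474.

[M1] Matsushita, D.: On singular fibres of Lagrangian fibrations over
holomorphic symplectic manifolds. Math. Ann. {\bf 321} (2001) 755--773.

[M2] Matsushita, D.: A canonical bundle formula for projective Lagrangian
fibrations. Preprint, 2007.

[MW] Marsden, J. and Weinstein, A.: Reduction of symplectic manifolds with
symmetry. Rep. Math. Phys. {\bf 5} (1974) 121--130.

[Zu] Nguyen Tien Zung: Symplectic topology of integrable Hamiltonian systems,
I: Arnold--Liouville with singularities. Compositio Math. {\bf 101} (1996)
179--215.

\end{document}
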